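\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsfonts,mathrsfs}
\advance\hoffset-20mm \advance\textwidth40mm
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\def\AA{{\mathbb A}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\kk{{\Bbbk}}
\def\Ga{{\mathbb G}_{\rm a}}
\def\Gm{{\mathbb G}_{\rm m}}
\def\Oh{\widehat{\mathscr O}}
\def\Af{{\mathscr A}}
\def\Pf{{\mathscr P}}
\def\fg{{\mathfrak g}}
\def\ft{{\mathfrak t}}
\def\fm{{\mathfrak m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
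\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Susp}{Susp}

\begin{document}
\sloppy

\title[Infinite transitivity at singular points]{Spherical varieties, Schubert cones, and suspensions:\\ Infinite transitivity at singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when two finite collections of points of an affine variety, smooth or singular, are equivalent under the group generated by the $\Ga$-actions. We answer this completely for affine spherical varieties, which include toric varieties and cones over flag varieties, and for cones over Schubert varieties. The only invariants are the isosingular stratum of each point, the values of the invertible functions on this stratum, and the differences between points on a one-dimensional orbit. We also determine what is gained by passing to the full automorphism group. For iterated suspensions over these varieties, the same transitivity holds outside an explicit critical set, and it can fail on this set.
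\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero. Varieties are irreducible, points are closed, and LND stands for a locally nilpotent derivation. For an affine variety $X$, the flows of all LNDs of $\kk[X]$ generate a normal subgroup $\SAut(X)\subseteq\Aut(X)$.

Arzhantsev, Kuyumzhiyan, and Zaidenberg~\cite{AKZ} proved that, in dimension at least two, $\SAut(X)$ is infinitely transitive on $X_{\rm reg}$ if $X$ is a normal affine cone over a flag variety or a non-degenerate affine toric variety. They also showed that this property, together with flexibility, passes to suspensions. By~\cite{AFKKZ} it is equivalent to flexibility, and to mere transitivity on $X_{\rm reg}$. The first two cases were extended to horospherical varieties in~\cite{GS}. Shafarevich~\cite{Sh} extended them to all normal affine spherical varieties without non-constant invertible functions, and Avdeev and Zhgoon~\cite{AZ} dealt with the non-normal ones.

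All these theorems concern smooth points. Our aim is to remove this restriction, along with the one on invertible functions. A one-dimensional orbit of $\SAut(X)$ is an affine line on which the group acts by translations. So the following property is the most one can ask for.

\begin{definition}\label{defcoll}
Let $\Omega\subseteq X$ be stable under $\SAut(X)$. The action on $\Omega$ is \textit{collectively infinitely transitive} if, for every finite set $Q\subseteq\Omega$, an injective map $\alpha\colon Q\to\Omega$ extends to an element of $\SAut(X)$ as soon as
\begin{enumerate}
\item[a)] $x$ and $\alpha(x)$ lie in the same $\SAut(X)$-orbit for each $x\in Q$, and
\item[b)] on each one-dimensional orbit, $\alpha$ is the restriction of a translation.
\end{enumerate}
\end{definition}

\begin{definition}
An \textit{isosingular locus} of $X$ consists of all points whose completed local ring is isomorphic to a given $\kk$-algebra; see~\cite{Eph} and~\cite{CH}. The connected components of these loci are called the \textit{strata} of $X$. For instance, $X_{\rm reg}$ is a stratum.
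\end{definition}

\begin{definition}
A \textit{cylinder} in $X$ is a principal open subset $X_f$ together with an isomorphism $X_f\cong\AA^1\times C$. Its \textit{rulings} are the lines $\AA^1\times\{c\}$. The \textit{leaf} of a point $x$ consists of $x$ and all points joined to $x$ by a chain of rulings of various cylinders.
\end{definition}

\begin{definition}
For a non-constant $f\in\kk[Y]$, the \textit{suspension} $\Susp(Y,f)$ is the variety $\{uv=f(y)\}\subseteq Y\times\AA^2$. Let $X^{(i)}=\Susp(X^{(i-1)},f_i)$, $i=1,\ldots,l$. We define \textit{critical} points recursively. There are none on $X^{(0)}$. A point $(y,u,v)\in X^{(i)}$ is critical if $y$ is, or if $u=v=0$ and $df_i$ vanishes on the tangent space at $y$ to the $\SAut(X^{(i-1)})$-orbit of $y$.
\end{definition}

A variety with an action of a connected reductive group is \textit{spherical} if a Borel subgroup has an open orbit in it. Normality is not required. A \textit{Schubert cone} is the affine cone over a Schubert variety in the projectivization of a simple module of a semisimple group. We prove the following theorem.

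\begin{theorem}\label{main}
\begin{enumerate}
\item Let $X$ be any affine variety and $Q\subseteq X$ a finite set. Suppose that an injective map $Q\to X$ keeps each point in its leaf, and is the restriction of a translation on each one-dimensional leaf. Then it extends to an element of $\SAut(X)$.
\item Let $X$ be an affine spherical variety or a Schubert cone. Then $\SAut(X)$ acts collectively infinitely transitively on the whole of $X$. Two points lie in the same orbit if and only if they lie in the same stratum $S$ and no invertible regular function on $S$ separates them.
\item Every $X$ as in {\rm(2)} is a fiber bundle $\Pf\times^RW$, where $R$ is reductive and $\Pf$ is a principal $R$-bundle over a smooth affine variety, in such a way that $\Aut(X)$ and $\Aut_R(\Pf)\cdot\SAut(X)$ have the same orbits on $X^m$ for all $m$. If $X$ is a Schubert cone or a spherical variety with a fixed point, then $\Aut_R(\Pf)$ can be replaced by a reductive algebraic group acting on $X$.
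\item Let $X^{(0)}$ be as in {\rm(2)}. Then $\SAut(X^{(l)})$ acts collectively infinitely transitively on the set of non-critical points of any iterated suspension $X^{(l)}$. In general the critical points cannot be included, even for a suspension over an affine space.
\end{enumerate}
\end{theorem}

Here $\Aut_R(\Pf)$ is the group of all automorphisms of $\Pf$ commuting with $R$. The four parts occupy Sections 1--4. Applied to the stratum $X_{\rm reg}$, part~2 gives back the transitivity theorems for cones, toric varieties, and spherical varieties quoted above. The suspension theorem of~\cite{AKZ} is recovered in Remark~\ref{remakz}. The strata of a spherical variety are computed from its weights in Proposition~\ref{comb}.

Collective transitivity goes back to Reichstein's work on matrices~\cite{Re}. In~\cite[Theorem~3.1]{AFKKZ} it is proved for orbits of dimension at least two, assuming that the generating LNDs have an orbit separation property, and is applied to determinantal varieties. Our proof of part~1 adapts that method. Some hypothesis is needed: Example~\ref{threefold} exhibits a smooth threefold with a two-dimensional $\SAut$-orbit on which the action is not $2$-transitive.

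Orbits of single singular points were described for normal toric varieties by Arzhantsev and Bazhov~\cite{AB}. For horospherical and for toroidal varieties, see~\cite{BGS} and~\cite{CR}. Problem~2 in~\cite{Sh} asks for the $\Aut(X)$-orbits on an arbitrary affine spherical variety; this is the case $m=1$ of part~3. In the absence of a fixed point our answer is a reduction to the bundle $\Pf$, not a combinatorial rule. Example~\ref{spheres} shows that the topology of this bundle does enter, through the parallelizability of spheres.

\section{Cylinders and leaves}

In this section $X$ is an arbitrary affine variety. We write $\Lambda(x)\subseteq T_xX$ for the span of the tangent lines to all rulings through $x$. Automorphisms of $X$ permute the cylinders, hence also the leaves and the spaces $\Lambda(x)$.

We need the following facts from~\cite[Propositions 1.3, 1.5, and 1.8]{AFKKZ}. Let a group of automorphisms of a variety be generated by a conjugation invariant family of connected algebraic subgroups. Then its orbits are smooth, irreducible, and locally closed. Their tangent spaces are spanned by the tangent spaces to the orbits of the members of the family.

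Let $U=X_f\cong\AA^1\times C$ be a cylinder, $s$ the coordinate on $\AA^1$, and $A_U=\kk[X]\cap\kk[C]$. Being invertible on $U$, the function $f$ lies in $A_U$, and $\kk[C]=A_U[1/f]$. Therefore the ruling through $x\in U$ is the closed set
\begin{equation}\label{ruling}
\ell=\{y\in X\mid h(y)=h(x)\ \text{ for all } h\in A_U\}.
\end{equation}
Take $N$ so large that $f^N\partial/\partial s$ maps $\kk[X]$ into $f\kk[X]$. The LNDs $hf^N\partial/\partial s$ with $h\in A_U$ will be called \textit{shears}. The flow of a shear translates every ruling of $U$ and fixes $X\setminus U$ pointwise. So it preserves every leaf, and the value of a shear at any point $y$ lies in $\Lambda(y)$. By~\eqref{ruling}, for each finite set disjoint from $\ell$ there is a shear which vanishes on this set but not on $\ell$.

An LND $\partial$ \textit{has a local slice at} $x$ if there is $s\in\kk[X]$ with $\partial^2s=0$ and $(\partial s)(x)\ne0$. Then $X_{\partial s}$ is a cylinder ruled by the orbits of $\partial$; see~\cite[Chapter~1]{Fre}. A shear has a local slice wherever it does not vanish.

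\begin{lemma}\label{leaves}
Let a torus $T$, possibly trivial, act on $X$, and let $S$ be an orbit of $T\cdot\SAut(X)$. Let $N_S$ be the group generated by the flows of the LNDs having a local slice at some point of $S$. Then the leaves in $S$ are the $N_S$-orbits, and the tangent space at $x\in S$ to its leaf is $\Lambda(x)$.
\end{lemma}

\begin{proof}
The spaces $\Lambda(x)\subseteq T_xS$ have constant dimension and are locally spanned by shears, so they form a subbundle of $TS$. An LND with a local slice at a point of $S$ takes values in $\Lambda$ on a dense open subset of $S$, hence on all of $S$. The family of these LNDs is invariant under conjugation by $T\cdot\SAut(X)$, and it contains the shears which are nonzero on $S$. Thus $T_x(N_S.x)=\Lambda(x)$, and the leaf of $x$ lies in $N_S.x$.

Choose shears whose values at $x$ form a basis of $\Lambda(x)$. Composing their flows gives a morphism $\AA^r\to N_S.x$ which is \'etale at $0$ and whose image lies in the leaf of $x$. So the leaves partition the irreducible variety $N_S.x$ into open subsets, and there is only one of them.
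\end{proof}

In particular, leaves are smooth irreducible varieties, and a one-dimensional leaf is a ruling.

\begin{lemma}\label{avoid}
Let $x_1,\ldots,x_m\in X$ be distinct, and let $r=\dim\Lambda(x_1)\ge2$. Then $\Lambda(x_1)$ is spanned by the tangents to rulings through $x_1$ which miss $x_2,\ldots,x_m$.
\end{lemma}

\begin{proof}
Choose cylinders $U_1,\ldots,U_r$ whose rulings $\ell_1,\ldots,\ell_r$ through $x_1$ have independent tangents. The orbit $\Omega\subseteq X^m$ of $(x_1,\ldots,x_m)$ under $\SAut(X)$ is irreducible. We claim that for $j\ge2$ and $1\le k\le r$ the closed subset
$$
\Omega_{jk}=\{(y_1,\ldots,y_m)\in\Omega\mid h(y_1)=h(y_j)\ \text{ for all } h\in A_{U_k}\}
$$
is proper. Suppose that $\Omega_{jk}=\Omega$. Take $i\ne k$ and $h\in A_{U_k}$.

If $x_j\notin\ell_i$, then a shear moves $x_1$ along $\ell_i$ and fixes $x_j$, so $h$ is constant on $\ell_i$. If $x_j\in\ell_i$, then $x_j=gx_1$ for some $g\in\SAut(X)$ acting on $\ell_i$ by a nontrivial translation. Hence $h(g^nx_1)=h(g^nx_j)=h(g^{n+1}x_1)$ for all $n$, and $h$ is again constant on $\ell_i$. Now~\eqref{ruling} gives $\ell_i=\ell_k$, a contradiction.

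So there is a point $(y_1,\ldots,y_m)=g(x_1,\ldots,x_m)$ outside all the $\Omega_{jk}$ such that $y_1$ lies in all the $U_k$ and their rulings through $y_1$ have independent tangents. The images of these rulings under $g^{-1}$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let the given map send $x_i$ to $y_i$, $i=1,\ldots,m$. A shear can translate a one-dimensional leaf arbitrarily while fixing finitely many given points outside it. So we may assume that $x_1,\ldots,x_p$ lie in leaves $O_1,\ldots,O_p$ of dimension at least two, and that the other points lie in smaller leaves and satisfy $x_i=y_i$.

Let $E\subseteq O_1\times\cdots\times O_p$ be the complement of the diagonals. It is smooth and irreducible. Call two points of $E$ equivalent if they are related by an element of $\SAut(X)$ fixing $y_{p+1},\ldots,y_m$. Let $z=(z_1,\ldots,z_p)\in E$. By Lemma~\ref{avoid}, for each $i$ there are shears which vanish at all $z_j$ with $j\ne i$ and at $y_{p+1},\ldots,y_m$, and whose values at $z_i$ form a basis of $T_{z_i}O_i$. Composing all their flows and applying the result to $z$, we get a morphism $\AA^{\dim E}\to E$ which is \'etale at $0$. So all equivalence classes are open, and $E$ is a single class.
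\end{proof}

The next lemma supplies rulings in the presence of a group action.

\begin{lemma}\label{semisimple}
If a connected semisimple group $G$ acts on $X$, then $\fg.x\subseteq\Lambda(x)$ for all $x\in X$.
\end{lemma}

\begin{proof}
Let $Y=G.x$. The elements of $\fg$ which take values in $\Lambda$ along $Y$ form an ideal. It suffices to show that this ideal contains every root vector $e$ acting nontrivially on $Y$. For the corresponding $\mathfrak{sl}_2$, there is a nontrivial simple submodule of $\kk[X]$ which restricts injectively to $Y$. Its highest vector has the form $e(s)$, so $e$ has a local slice at a point of $Y$. Now apply Lemma~\ref{leaves}.
\end{proof}

Leaves cannot be replaced by orbits in Theorem~\ref{main}(1).

\begin{example}\label{threefold}
Put $A=\kk[t,(t-1)^{-1},x,y]$, $F=xy-1$, and $D=\Spec A[xF/t,\,yF/t]$. The charts $F\ne0$ and $x\ne0$ show that $D$ is smooth and that the fiber $t=0$ has two disjoint components. These are a plane $O$ with coordinates $x/t,\,y/t$, and a surface $O'\cong\Gm\times\AA^1$ which projects onto the hyperbola $F=0$. The LNDs $t\,\partial/\partial x$ and $t\,\partial/\partial y$ define a $\Ga^2$-action on $D$ which is transitive on $O$.

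Any nonzero LND $\partial$ of $\kk[D]$ kills the unit $t-1$, so its flow preserves $O$ and $O'$. Write $\partial=t^e\partial_0$, where $e\in\ZZ$ and $\partial_0$ is an LND of $A$ whose reduction $\bar\partial$ modulo $t$ is nonzero. Suppose that $e\le0$. Then $\partial_0$ is an LND of $\kk[D]$ as well, and so it is tangent to $O'$. Hence $F$ divides $\bar\partial F$, and $\bar\partial(xy)=\bar\partial F=0$. The kernel of an LND being factorially closed, we get $\bar\partial=0$, a contradiction.

Thus $e\ge1$, and the functions $\partial(x/t),\,\partial(y/t)\in A$ are constant on $O$. So $O$ is an orbit on which $\SAut(D)$ acts by translations only.
\end{example}

\section{Affine spherical varieties and Schubert cones}

In this section and the next one, $X$ is an affine spherical variety or a Schubert cone. We use connected groups $T\subseteq G\subseteq K$ acting on $X$. In the spherical case $K=G$ is the given reductive group, and $T$ is a maximal torus. For a Schubert cone, $K$ is the product of the Borel subgroup and the group of homotheties, and $G=T$ is a maximal torus of $K$. In both cases $K$ has finitely many orbits and $\kk[X]^G=\kk$. See~\cite{Ti} for the basic facts on spherical varieties.

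In view of part~1 of Theorem~\ref{main}, its part~2 follows from the next result.

\begin{theorem}\label{orbits}
The strata of $X$ are the orbits of $T\cdot\SAut(X)$. If $O$ is a leaf in a stratum $S$ and $T_O\subseteq T$ is its stabilizer, then $S\cong T\times^{T_O}O$. The leaves in $S$ coincide with the $\SAut(X)$-orbits, and with the common level sets of the invertible functions on $S$.
\end{theorem}

As in~\cite{Sh} and~\cite{AZ}, we combine the local structure theorem with Luna's slice theorem. At a smooth point the slice is a vector space. At a singular point we have to extract from it the largest linear factor.

\medskip

1. {\sl Splitting off a module.}
For a point $z$ of an affine scheme $Z$ of finite type, let $\Theta_Z(z)\subseteq T_zZ$ be the space of values at $z$ of the derivations of $\kk[Z]$. Derivations commute with localization and completion. So $\dim\Theta_Z(z)$ depends only on the completed local ring $\Oh_{Z,z}$. If $Y$ is smooth, then $\Theta_{Y\times Z}(y,z)=T_yY\oplus\Theta_Z(z)$.

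\begin{lemma}\label{finite}
Let a reductive group $H$ act on an affine scheme $W$ of finite type with a fixed point $o$, and let $\kk[W]^H=\kk$. Then $\kk[W]$ embeds in $\Oh=\Oh_{W,o}$, and it is the only dense rational $H$-submodule of $\Oh$.
\end{lemma}

\begin{proof}
Let $\fm$ be the ideal of $o$. The support of $\bigcap\fm^n$ is closed, is $H$-stable, and misses the only closed orbit $\{o\}$. So $\bigcap\fm^n=0$. For a simple $H$-module $E$ the space $\Hom_H(E,\kk[W])$ is finitely generated over $\kk[W]^H=\kk$. Hence for $n\gg0$
$$
\Hom_H(E,\kk[W])=\Hom_H(E,\Oh)=\Hom_H(E,\kk[W]/\fm^n).
$$
A dense rational submodule surjects onto each $\kk[W]/\fm^n$. So it has the same isotypic components as $\kk[W]$.
\end{proof}

The formal step in the next proof is an equivariant version of Zariski's classical lemma on non-vanishing derivations; cf.~\cite{Eph} and~\cite{CH}.

\begin{proposition}\label{split}
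Let a connected reductive group $L$ act on an affine variety $Z$ with $\kk[Z]^L=\kk$. Let $z$ be a point of the closed orbit and $H$ its stabilizer. Then there are an $H$-module $V$, a reduced affine $H$-scheme $W$ with a fixed point $o$, and an equivariant isomorphism
$$
Z\cong L\times^H(V\times W),\qquad z\mapsto[1,0,o],
$$
such that $\Theta_Z(z)=T_z(L.z)\oplus V$. Moreover, $V$ is spanned by the tangents to rulings of cylinders in $Z$.
\end{proposition}

\begin{proof}
By Luna's theorem~\cite[Theorem~6.7]{PV}, $H$ is reductive and $Z\cong L\times^HW_0$. Here $W_0$ is a reduced affine $H$-scheme with $\kk[W_0]^H=\kk$, and $z$ corresponds to a fixed point $o\in W_0$. Put $V=\Theta_{W_0}(o)$. Choose equivariant linear sections $v\mapsto\xi_v$ of $\Der\kk[W_0]\to V$ and $V^*\to\fm_o$ of $\fm_o\to V^*$. For dual bases of $V$ and $V^*$ we get derivations $\xi_i$ and functions $t_j$ with $(\xi_it_j)(o)=\delta_{ij}$. Let $W\subseteq W_0$ be the subscheme defined by the ideal $I$ generated by the $t_j$. The formula
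$$
\Phi(a)=\sum_{n\ge0}\frac{\xi_v^n(a)}{n!}\bmod I,\qquad \xi_v=\sum v_i\xi_i,
$$
defines an equivariant local homomorphism $\Phi\colon\Oh_{W_0,o}\to\Oh_{W,o}[[v_1,v_2,\ldots]]$. It is surjective on cotangent spaces, hence surjective.

Let $a\ne0$, say $a\in I^n\setminus I^{n+1}$. Write $a=\sum_{|\beta|=n}a_\beta t^\beta$, where not all $a_\beta$ lie in $I$. The part of $\Phi(a)$ of degree $n$ in $v$ is $\sum(a_\beta\bmod I)(Jv)^\beta$, where $J$ is the invertible matrix with entries $\xi_it_j\bmod I$. This part is nonzero, so $\Phi$ is an isomorphism.

By Lemma~\ref{finite} for $W$, the algebra $\kk[V\times W]$ is a dense rational submodule of the target of $\Phi$. By the same lemma for $W_0$, it equals $\Phi(\kk[W_0])$. Thus $W_0\cong V\times W$.

Now $Z$ is a vector bundle with fiber $V$ over the affine variety $L\times^HW$. Trivializing it over a principal open neighborhood of $z$ gives the last assertion. Hence $\Theta_Z(z)\supseteq T_z(L.z)\oplus V$. The dimensions agree because $Z\to L/H$ is \'etale locally trivial with fiber $W_0$.
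\end{proof}

2. {\sl Vector fields and rulings.}
We write $\Theta=\Theta_X$ and $\ft={\rm Lie}(T)$.

\begin{proposition}\label{key}
For every $x\in X$ we have $\Theta(x)=\ft.x+\Lambda(x)$.
\end{proposition}

\begin{proof}
Only the inclusion $\subseteq$ needs a proof.

{\sl Case} 1: $X$ is spherical. Then $\kk[X]=\bigoplus_{\lambda\in M}V(\lambda)$, where $M$ is a finitely generated monoid of dominant weights and $V(\lambda)$ is the simple $G$-module of highest weight $\lambda$. Let $Y=G.x$, and let $F\subseteq M$ be the weight monoid of $\overline Y$. Take a highest vector $f\in\kk[X]$ whose weight is the sum of a finite set of generators of $F$. Let $P=P_u\rtimes L$ be the stabilizer of $\kk f$, where $L\supseteq T$. The simple roots of $L$ are those orthogonal to $F$.

The local structure theorem gives a closed $L$-stable subvariety $Z\subseteq X_f$ such that the action map $P_u\times Z\to X_f$ is an isomorphism. Normality is not needed here; see~\cite[Theorem~2.3]{Kn} and~\cite[Theorem~3.1]{AZ}. Writing $V_L(\lambda)$ for the simple $L$-modules, we have
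\begin{equation}\label{slice}
\kk[Z]=\kk[X]^{P_u}[1/f]=\bigoplus_{\lambda\in M_F}V_L(\lambda),\qquad M_F=M+\ZZ F.
\end{equation}
In particular, $\kk[Z]^L=\kk$. In the same way, $\kk[\overline Y\cap Z]$ is the group algebra of the lattice $\ZZ F$ of characters of $L$. So $\overline Y\cap Z$ is a closed orbit $L.z$ contained in $Y$, and the stabilizer $H$ of $z$ in $L$ is the common kernel of these characters.

A cylinder in $Z$, multiplied by $P_u$, is a cylinder in $X$. Hence Proposition~\ref{split} yields $\Theta(z)\subseteq\fg.z+\Lambda(z)$. By $G$-invariance the same holds at $x$. Finally, $\fg=\ft+[\fg,\fg]$, and $[\fg,\fg].x\subseteq\Lambda(x)$ by Lemma~\ref{semisimple}.

{\sl Case} 2: $X$ is a Schubert cone. At the vertex, apply Proposition~\ref{split} with $Z=X$ and $L=T$. Any other $K$-orbit has the form $K.z$ for an extremal weight vector $z$. Let $f$ be the coordinate dual to $z$ in a weight basis. Then $K.z\subseteq X_f$. The weight of $z$ is a vertex of the weight polytope and has multiplicity one. So a one-parameter subgroup of $T$ fixes $z$ and contracts the other weight spaces to $0$. Therefore $z$ lies in the closure of every $T$-orbit in $X_f$, and Proposition~\ref{split} with $Z=X_f$ and $L=T$ gives the equality at $z$.

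Along $K.z$ both $\Theta$ and $\Lambda$ are vector bundles. So the equality holds on an open $T$-stable subset of $K.z$ containing $z$. Such a subset is the whole of $K.z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orbits}]
The group $T\cdot\SAut(X)$ contains the image of $K$, so it has finitely many orbits. Let $S$ be the orbit of $x$. The space $T_xS$ is spanned by values of vector fields and contains $\ft.x+\Lambda(x)$. Hence $T_xS=\Theta(x)$, and $\dim S$ depends only on $\Oh_{X,x}$. So an isosingular locus is a finite union of irreducible orbits of equal dimension. Each of them is closed in the union, and therefore they are its connected components.

By Lemma~\ref{leaves} and Proposition~\ref{key}, all orbits of $T\cdot N_S$ in $S$ are open. So $T$ permutes the leaves in $S$ transitively. We finish with an argument of Timashev, see~\cite[\S 4]{Sh}. The natural morphism $T\times^{T_O}O\to S$ is a bijection of smooth varieties, hence an isomorphism. Thus the leaves are the fibers of a morphism from $S$ to the torus $T/T_O$, and invertible functions on $S$ separate them. On the other hand, such functions are constant along $\Ga$-orbits, and each leaf lies in an $\SAut(X)$-orbit.
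\end{proof}

3. {\sl Strata in terms of weights.}
Let $X$ be spherical, and keep the notation of Case~1. Two $G$-orbits $Y$ and $Y'$ with $Y\subseteq\overline{Y'}$ lie in one stratum exactly when their strata have the same dimension. So it remains to compute this dimension.

A \textit{tail} of $X$ is a weight $\lambda+\mu-\eta$ such that $V(\eta)\subseteq V(\lambda)V(\mu)$ in $\kk[X]$. Let $\Sigma_F$ be the set of tails lying in the root lattice of $L$. Then $\Sigma_F$ is the set of tails of the $L$-variety $Z$. Indeed, for a central cocharacter of $L$ positive on the roots of $P_u$, the top weight space of $V(\lambda)$ is $V_L(\lambda)$, and that of $V(\lambda)V(\mu)$ is $V_L(\lambda)V_L(\mu)$.

Call a homomorphism $v\colon\ZZ M\to\ZZ$ \textit{admissible} if $v\ge0$ on $M_F$ and $v\le0$ on $\Sigma_F$. Then $I_v=\bigoplus_{v(\lambda)>0}V_L(\lambda)$ is an ideal of $\kk[Z]$. Every $L$-stable prime ideal has this form. Indeed, it is the center of an $L$-invariant valuation, and such a valuation takes a constant value $v(\lambda)$ on $V_L(\lambda)\setminus\{0\}$.

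\begin{definition}
A weight $\omega\in M_F$ is \textit{free} if there is an admissible $d$ with $d(\omega)=1$ and $d(\Sigma_F)=0$ such that
\begin{enumerate}
\item[(i)] every admissible $v$ with $v(\omega)>0$ is positive on all $\lambda\in M_F$ with $d(\lambda)>0$;
\item[(ii)] the $L$-modules $\bigoplus_{\lambda\in M_F}V_L(\lambda)$ and $\Sym V_L(\omega)\otimes\bigoplus_{\lambda\in M_F,\,d(\lambda)=0}V_L(\lambda)$ are isomorphic.
\end{enumerate}
\end{definition}

\begin{proposition}\label{comb}
The stratum containing $Y$ has dimension $\dim Y+\sum_\omega\dim V_L(\omega)$, where $\omega$ runs over the free weights modulo $\ZZ F$.
\end{proposition}

\begin{proof}
The dimension in question is $\dim Y+\dim V$, with $V$ as in Proposition~\ref{split}. By~\eqref{slice}, the coordinate ring of the fiber $V\times W$ of $Z\to L/H$ is the sum of the pairwise non-isomorphic simple $H$-modules $V_L(\lambda)$, $\lambda\in M_F/\ZZ F$. So we must show that $V_L(\omega)$ occurs in $V^*$ if and only if $\omega$ is free.

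Suppose that it occurs. Since it is the restriction of an $L$-module, we get an $L$-isomorphism $Z\cong V_L(\omega)^*\times Z'$. The degree along the first factor defines $d$, and (ii) is clear. An ideal $I_v$ containing $V_L(\omega)$ contains all elements of positive degree, which gives (i).

Conversely, let $\omega$ be free. Then $d$ defines a grading $\kk[Z]=\bigoplus_{n\ge0}B_n$. By (i), the elements of positive degree vanish on the zero set of $V_L(\omega)$. Hence the graded homomorphism $\Sym V_L(\omega)\otimes B_0\to\kk[Z]$ is finite. By (ii), its source and target are coordinate rings of spherical varieties with the same weight monoid. The weight monoid determines the dimension, as Case~1 shows when $Y$ is the open orbit. So the homomorphism is injective, and then bijective by (ii). Thus $Z\cong V_L(\omega)^*\times\Spec B_0$, and the translations along the first factor embed $V_L(\omega)^*$ in $\Theta_Z(z)/T_z(L.z)=V$.
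\end{proof}

\section{The full automorphism group}

Apply Proposition~\ref{split} to the action of $G$ on $X$ itself:
\begin{equation}\label{global}
X=G\times^H(V\times W),\qquad z=[1,0,o],\qquad S_0=G\times^H(V\times\{o\}).
\end{equation}
The closed subvariety $S_0$ is swept out from $z$ by $G$ and by the translations along sections of the vector bundle $X\to G\times^HW$. Its dimension is $\dim\Theta(z)$. So $S_0$ is the stratum of $z$. The closure of any stratum contains $z$, and hence contains $S_0$. In particular, $S_0$ is the only closed stratum, and all automorphisms preserve it.

Here is a more precise form of part~3 of Theorem~\ref{main}.

\begin{theorem}\label{full}
\begin{enumerate}
\item[{\rm a)}] The action of $H$ on $W$ factors through the action of a reductive group $R$ with the following property. Put $\Pf=G\times^H(V\times R)$, so that $X=\Pf\times^RW$. Then there is a homomorphism $\rho\colon\Aut(X)\to\Aut_R(\Pf)$, left inverse to the natural one, such that for every $\varphi\in\Aut(X)$ the automorphism $\rho(\varphi)^{-1}\varphi$ agrees on each finite set with an element of $\SAut(X)$.
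\item[{\rm b)}] If $G$ fixes $z$, then a reductive group $R'$ acts on $X$ in such a way that every automorphism agrees on each finite set with an element of $R'\cdot\SAut(X)$.
\end{enumerate}
\end{theorem}

We take for $R$ a maximal reductive group of automorphisms of $\Oh=\Oh_{W,o}$; cf.~\cite{HM}. Let $\Af_n$ be the image of $\Aut_\kk\Oh$ in $\Aut_\kk(\Oh/\fm^{n+1})$. We view $\Af_1$ as a subgroup of ${\rm GL}(T_oW)$.

\begin{lemma}\label{levi}
Let $H$, $W$, and $o$ be as in Lemma~\ref{finite}. Then $\Af_1$ is an algebraic group, and it has a Levi subgroup $R$ which contains the image of $H$ and acts on $W$. This action fixes $o$, extends that of $H$, and induces the given action of $R$ on $T_oW$.
\end{lemma}

\begin{proof}
For fixed $n$, the images of the algebraic groups $\Aut_\kk(\Oh/\fm^N)$ in $\Aut_\kk(\Oh/\fm^{n+1})$ stabilize as $N$ grows. The stable images form a surjective inverse system, so they are the groups $\Af_n$. Thus each $\Af_n$ is algebraic. For $n\ge1$ the kernel of $\Af_{n+1}\to\Af_n$ is unipotent.

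By Mostow's theorem~\cite{Mo}, any reductive subgroup of a linear algebraic group lies in a Levi subgroup. So we can choose inductively Levi subgroups $R_n\subseteq\Af_n$ containing the image of $H$, with $R_{n+1}$ mapping isomorphically onto $R_n$. Then $R=R_1$ acts on $\Oh$, and acts rationally on each $\Oh/\fm^n$. By complete reducibility, the sum of the finite-dimensional rational $R$-submodules of $\Oh$ is dense. By Lemma~\ref{finite} this sum is $\kk[W]$.
\end{proof}

The main point is that an automorphism which is unipotent along $S_0$ preserves all the invariants of Theorem~\ref{main}(2).

\begin{proposition}\label{unip}
Let $X_0$ be either $S_0$ or a $G$-fixed point, and let $I\subseteq\kk[X]$ be its ideal. Suppose that $\varphi\in\Aut(X)$ fixes $X_0$ pointwise and acts unipotently on $I/I^2$. Then $\varphi$ preserves every leaf and translates every one-dimensional leaf. Consequently, it agrees on each finite set with an element of $\SAut(X)$.
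\end{proposition}

\begin{proof}
The operator $\delta=\varphi^*-1$ is nilpotent on each $I^j/I^{j+1}$, hence on each $\kk[X]/I^N$. For a function $a$ put $a_n=(\varphi^*)^na$. Then
\begin{equation}\label{binom}
a_n=\sum_{j\ge0}\binom nj\delta^ja\qquad(n\ge0).
\end{equation}

{\sl Step} 1. Let $S$ be a stratum and $J$ the ideal of $\overline S$. Some power $\varphi^r$, $r\ge1$, preserves $S$. For $a\in J$, the class of $a_n$ modulo $J+I^N$ depends polynomially on $n$ and vanishes when $r$ divides $n$. So it vanishes for $n=1$. Since $X_0\subseteq\overline S$, Krull's theorem gives $\bigcap_N(J+I^N)=J$. Thus $\varphi(S)=S$. If $\overline S=X_0$ there is nothing more to prove for $S$, so assume that $\overline S\ne X_0$.

{\sl Step} 2. We claim that \textit{if $\psi\in\kk(S)^*$ and all the ratios $\psi_n/\psi$ are invertible regular functions on $S$, then $\varphi^*\psi=\psi$}.

Take a component of the exceptional divisor of the normalized blowup of $\overline S$ along $X_0$. It gives a $T$-invariant discrete valuation $\nu$ of $\kk(S)$, non-negative on $\kk[\overline S]$ and positive on the image of $I$. Let $\kappa$ be its residue field and $\varpi$ a uniformizer. For a nonzero $a\in\kk[\overline S]$ we have $\nu(\delta^ja)\to\infty$. Put $c=\min_j\nu(\delta^ja)$. By~\eqref{binom}, the residue of $\varpi^{-c}a_n$ is a nonzero polynomial in $n$ with coefficients in $\kappa$. Write $\psi$ as a quotient of two such functions. We find $n_0$ and a rational function $q$ of one variable over $\kappa$ such that, for all $n\ge n_0$, the ratio $\psi_n/\psi_{n_0}$ has valuation $0$ and residue $q(n)$.

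Invertible functions are semi-invariant under any connected linear algebraic group~\cite[\S 1]{KKV}. So $\psi_n/\psi_{n_0}$ is a $K$-eigenvector, say with character $\chi_n$. Let $t\in T$ have finite order, and let it act on the coefficients of $q$. The rational function $(tq)/q$ takes the value $\chi_n(t)$ at each $n\ge n_0$. There are only finitely many such values, so it is constant, and $\chi_n(t)=\chi_{n_0}(t)=1$. Elements of finite order are dense in the maximal torus $T$. Hence $\chi_n=1$.

As $K$ has an open orbit in $S$, the ratios $\psi_n/\psi_{n_0}$, $n\ge n_0$, are constants. Thus $\varphi^*\psi=b\psi$ for some $b\in\kk^*$, and $q(n+1)=b\,q(n)$. Comparing the leading coefficients gives $b=1$, as claimed.

{\sl Step} 3. By Step~2, $\varphi$ fixes every invertible function on $S$. By Theorem~\ref{orbits} it preserves every leaf $O\subseteq S$. Suppose that $O\cong\AA^1$. In a suitable coordinate the diagonalizable group $T_O$ acts on $O$ by a character, and this character extends to $T$. Hence $S\cong T/T_O\times\AA^1$. For the coordinate $s$ on $\AA^1$ we have $\varphi^*s=\eta s+h$, where $\eta$ and $h$ are regular functions on $T/T_O$ and $\eta$ is invertible. If $\eta\ne1$, then $\psi=s+h/(\eta-1)$ satisfies $\psi_n=\eta^n\psi$, contrary to Step~2. So $\varphi$ translates each leaf in $S$. The last assertion follows from Theorem~\ref{main}(1).
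\end{proof}

\begin{proof}[Proof of Theorem~\ref{full}]
a) Take $R$ from Lemma~\ref{levi}. Then $\Pf\to S_0$ is a principal $R$-bundle. The spaces $T_sX/T_sS_0$, $s\in S_0$, form the vector bundle $\Pf\times^RT_oW$, dual to $I/I^2$. Its frame bundle contains $\Pf_1=\Pf\times^R\Af_1$ as a closed subbundle.

Any $\varphi\in\Aut(X)$ acts on the frame bundle by its differential. Let us check that it preserves $\Pf_1$. Take $p,p'\in\Pf$ over $s$ and $\varphi(s)$. Formal sections of $\Pf$ through $p$ and $p'$ identify the formal neighborhoods of $s$ and $\varphi(s)$ in $X$ with products of formal neighborhoods in $S_0$ by $\widehat W$, the formal neighborhood of $o$ in $W$. Consider the composition
$$
\widehat W\hookrightarrow\widehat X_s\stackrel{\varphi}{\longrightarrow}\widehat X_{\varphi(s)}\longrightarrow\widehat W.
$$
Its differential is $p'^{-1}\circ d\varphi\circ p$, which is invertible. The induced endomorphism of the Noetherian ring $\Oh$ is thus surjective, hence bijective. So this differential lies in $\Af_1$, as required.

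The quotient of $\Pf_1$ by the unipotent radical of $\Af_1$ is $\Pf$. Hence $\varphi$ induces an element $\rho(\varphi)\in\Aut_R(\Pf)$. Clearly $\rho$ is a homomorphism, left inverse to $\Aut_R(\Pf)\to\Aut(X)$. So $\rho(\varphi)^{-1}\varphi\in\ker\rho$. An element of $\ker\rho$ fixes $S_0$ pointwise and is unipotent on each fiber of $I/I^2$, and Proposition~\ref{unip} applies to it.

b) Now $X=V\times W$ and $S_0=V$. Apply Lemma~\ref{levi} to $G$, $X$, and $z$, and call the resulting group $R'$. Given $\varphi$, choose a translation $\tau$ along $V$ such that $\tau\varphi$ fixes $z$. By the choice of $R'$ there is $r\in R'$ such that $r^{-1}\tau\varphi$ is unipotent on $T_zX$. It remains to apply Proposition~\ref{unip} with $X_0=\{z\}$, and to recall that $\SAut(X)$ is normal and contains $\tau$.
\end{proof}

\begin{example}\label{spheres}
Let $\kk=\CC$ and $n\ge3$. Let $Y\subseteq\CC^{n+1}$ be the quadric $\sum x_i^2=1$, let $N\subseteq TY$ be the bundle of isotropic vectors, and let $C\subseteq\CC^n$ be the isotropic cone. The variety $X=N\times C$ is spherical under ${\rm SO}_{n+1}\times{\rm SO}_n\times\Gm^2$, because branching from ${\rm SO}_{n+1}$ to ${\rm SO}_n$ is multiplicity free. Its singular locus has two components, $Y\times C$ and $N\times\{0\}$, which meet along $Y$. Off $Y$ they carry the same singularity. We claim that \textit{an automorphism of $X$ exchanges them if and only if $n=3$ or $n=7$}.

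For these $n$, multiplication of quaternions or octonions gives a regular orthonormal frame of $TY$, and so $X\cong Y\times C\times C$. Conversely, an isomorphism $Y\times C\to N$ induces, on the normal cones along $Y$, a trivialization of $TY$ which takes $C$ to the isotropic cones. It multiplies the quadratic form by an invertible function on $Y$, that is, by a constant. So $TY$ has an orthonormal frame. Since ${\rm O}(n)\subseteq{\rm O}_n(\CC)$ is a homotopy equivalence, the real $n$-sphere in $Y$ is parallelizable. By the theorem of Bott, Milnor, and Kervaire~\cite{BM}, $n=3$ or $n=7$.
\end{example}

\section{Iterated suspensions}

Let $Y$ be any affine variety and $X=\Susp(Y,f)$. This is again a variety~\cite[Lemma~3.1]{AKZ}. Let $\pi\colon X\to Y$ be the projection. Locally closed subsets are given their reduced structure. We first isolate a property which forces a leaf to be an orbit and which passes to suspensions.

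\begin{definition}
A closed subset of a reduced scheme $Z$ is \textit{tangential} if its ideal sheaf is stable under all local vector fields on $Z$. A subset of $Y$ is \textit{characteristic} if it is reached from $Y$ in finitely many steps, each of which replaces the current subset $Z$ by a tangential subset of $Z$, by the complement of one, or by a level set of an invertible function on $Z$.
\end{definition}

A $\Ga$-action on $Z$ preserves each of these three kinds of subsets. So characteristic subsets are $\SAut(Y)$-stable, and a characteristic leaf is an orbit. The singular locus is always tangential~\cite{Se}.

For a leaf $O\subseteq Y$, the smooth locus of $\pi^{-1}(O)$ is
$$
\widetilde O=\pi^{-1}(O)\setminus\{(y,0,0)\mid d(f|_O)(y)=0\}.
$$

\begin{theorem}\label{susp}
\begin{enumerate}
\item[{\rm a)}] If $f|_O$ is non-constant, then $\widetilde O$ lies in a single leaf of $X$.
\item[{\rm b)}] If $f|_O$ is constant, then each subset $O\times\{(u,v)\}$ of $\widetilde O$ lies in a single leaf of $X$.
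\item[{\rm c)}] If $O$ is characteristic, then the sets in {\rm a)} and {\rm b)} are characteristic leaves of $X$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{pull}
The preimage under $\pi$ of a characteristic subset is characteristic.
\end{lemma}

\begin{proof}
Complements and invertible functions pull back. So let $F$ be tangential in a locally closed subset $Z\subseteq Y$. On each of the charts $u\ne0$ and $v\ne0$, the pair $\pi^{-1}(F)\subseteq\pi^{-1}(Z)$ is $F\times\Gm\subseteq Z\times\Gm$, and $F\times\Gm$ is tangential. These charts cover a dense subset of $\pi^{-1}(F)$. Hence $\pi^{-1}(F)$ is tangential in $\pi^{-1}(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{susp}]
We use the level sets of $u$ and $v$, as in~\cite[\S 5]{KZ} and~\cite[\S 3]{AKZ}. A cylinder $U\subseteq Y$ gives a cylinder $U\times\Gm$ in $X_u=Y\times\Gm$. So for $c\ne0$ the set $\pi^{-1}(O)\cap\{u=c\}$ lies in a single leaf. The same holds for $v$, and b) follows.

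In case a), $f$ is non-constant on some ruling in $O$, so $f(O)=\kk$. Thus the sets $\{u=c\}$ and $\{v=c'\}$ meet inside $\pi^{-1}(O)$ for all $c,c'\ne0$. Hence $\pi^{-1}(O)\setminus\{u=v=0\}$ lies in a single leaf $O'$. Let now $(y,0,0)\in\widetilde O$. By Lemma~\ref{leaves} there is a shear $\partial$ on $Y$ with $(\partial f)(y)\ne0$. Then
$$
\partial'=u\,\partial+(\partial f)\frac{\partial}{\partial v}
$$
is an LND of $\kk[X]$, and its flow takes $(y,0,0)$ to $(y,0,1)\in O'$. A local slice of $\partial$ at $y$ is a local slice of $\partial'$ at $(y,1,0)\in O'$. So this flow preserves $O'$, again by Lemma~\ref{leaves}. Therefore $(y,0,0)\in O'$.

For c), the set $\pi^{-1}(O)$ is characteristic by Lemma~\ref{pull}, and hence so is its smooth locus $\widetilde O$. The sets in b) are cut out in $\widetilde O$ by the values of invertible functions: of $u$ if $f|_O\ne0$, and of $u+v$ and $u-v$ if $f|_O=0$. Finally, a nonempty $\SAut(X)$-stable subset of a leaf is the whole leaf.
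\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(4)]
We saw in the proof of Theorem~\ref{orbits} that all vector fields on $X^{(0)}$ are tangent to the strata. So for a stratum $S$ the set $\overline S\setminus S$ is tangential, and $S$ is tangential in its complement. By Theorem~\ref{orbits}, every leaf of $X^{(0)}$ is therefore characteristic. By Theorem~\ref{susp} and induction, the non-critical points of $X^{(l)}$ form a union of characteristic leaves. These leaves are orbits, and Theorem~\ref{main}(1) gives the first assertion.

For the second one, take the threefold $D$ of Example~\ref{threefold}. Embed it equivariantly as a closed subvariety of a $\Ga^2$-module $\AA^n$ with $n>3$. Let $E\subseteq\kk[\AA^n]$ be a finite-dimensional submodule generating the ideal of $D$. On the affine space $Y=\AA^n\times E\times E^*\times\AA^2$, with the trivial action on the last factor, consider the $\Ga^2$-invariant polynomial
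$$
f(a,e,e^*,s,s')=s\,e(a)+s'\langle e^*,e\rangle.
$$
The mixed second derivatives with respect to $(s',e^*)$, $(s',e)$, $(e,e^*)$, and $(s,e)$ vanish exactly when $e=0$, $e^*=0$, $s'=0$, and $a\in D$. Since $D$ is smooth of positive codimension, those with respect to $(a,e)$ then vanish only for $s=0$. It follows that $f$ has order at least three precisely along $D\times\{0\}$.

So this copy of $D$ in $X=\Susp(Y,f)$, lying in $\{u=v=0\}$, is the set of points where the tangent cone is a quadric of rank two. It is therefore stable under $\Aut(X)$, and $\SAut(X)$ acts on it through a subgroup of $\SAut(D)$ containing $\Ga^2$. By Example~\ref{threefold}, the plane $O\subseteq D$ is an orbit of $\SAut(X)$ on which this group acts by translations. This action is not $2$-transitive.
\end{proof}

\begin{remark}\label{remakz}
Suppose that $\SAut(Y)$ is transitive on $Y_{\rm reg}$. Every nonzero LND has a local slice at a general point. So $Y_{\rm reg}$ is a leaf by Lemma~\ref{leaves}, and it is characteristic. For $O=Y_{\rm reg}$ we have $\widetilde O=X_{\rm reg}$, by~\cite[Lemma~3.2]{AKZ}. Thus Theorems~\ref{susp} and~\ref{main}(1) contain the suspension theorem of~\cite{AKZ} as the case of the open leaf.
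\end{remark}

\end{document}
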